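\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title[Fano blow-ups of $\P^4$ along surfaces]{Classification of Fano fourfolds obtained by blowing up a smooth surface in $\P^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

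\begin{document}
\begin{abstract}
We prove that the blow-up of $\P^4$ along a smooth surface is Fano exactly when the surface is cut out by quartics or is linked to a Veronese surface by two quartics. These surfaces fall into thirty numerical types, and every type occurs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
In the Mori--Mukai classification of Fano $3$-folds \cite{MM}, most families of Picard rank $2$ are blow-ups of Fano $3$-folds of Picard rank $1$ along smooth curves. In dimension $4$, Fano manifolds of large Picard rank are known to be products \cite{Cas}, while those of Picard rank $2$ are far from being classified.

The basic case of the blow-up construction in dimension $4$ is the following problem: \emph{for which smooth surfaces $S\subset\P^4$ is $\Bl_S\P^4$ a Fano manifold?} This article answers it, with no restriction on the degree or the Kodaira dimension of $S$.

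\subsection{Known classification of Fano blow-ups}
For a smooth irreducible curve $C\subset\P^3$, the list in \cite{MM} shows that $\Bl_C\P^3$ is Fano if and only if $C$ is cut out by cubics. Blanc and Lamy \cite{BL} determined when $\Bl_C\P^3$ is weak Fano and described the resulting Sarkisov links.

In $\P^4$, every smooth surface cut out by quartics has a Fano blow-up, and many classical surfaces give examples in this way. The work closest to ours is the recent preprint \cite{Sar}, which studies these blow-ups and the Sarkisov links they start for surfaces of low degree. We are not aware of an earlier classification covering all degrees.

\subsection{Surfaces in $\P^4$ and multisecant lines}
Smooth surfaces in $\P^4$ are classified up to degree $10$; see \cite{Ion,Ok,AR,PR,ADS} and the constructions in \cite{DES}. The Fano condition gives directly only the bound $\deg S\le 24$, so the problem cannot be solved by inspecting these lists.

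On the other hand, a surface with Fano blow-up has no $5$-secant line. The multisecant formulas of Le~Barz \cite{LB1,LB2}, a standard tool in low degree, therefore impose equations on its invariants. They turn out to be strong enough to handle the whole range.

\subsection{Main Result}
The \emph{type} of $S$ is the triple $(d,\pi,\chi)$ formed by its degree, its sectional genus and $\chi(\O_S)$.

\begin{thm}\label{main}
Let $S\subset\P^4$ be a smooth surface. Then $Y=\Bl_S\P^4$ is Fano if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $S$ is cut out by quartics, that is, $\I_S(4)$ is globally generated.
\item There are quartics $Q_1,Q_2$ and a smooth Veronese surface $V\subset\P^4$ such that $Q_1\cap Q_2=S\cup V$ as schemes.
\end{enumerate}
The types of these surfaces are exactly the thirty types in Table~\ref{tab1}. Case \textup{(ii)} is No.~26, and case \textup{(i)} gives the other twenty-nine.
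\end{thm}

In Table~\ref{tab1}, the symbol $(k,l)$ denotes a complete intersection. An arrow $\A\to\B$ denotes a surface with a resolution $0\to\A\to\B\to\I_S\to0$.

\begin{table}[htbp]
\caption{Surfaces with Fano blow-up}\label{tab1}
\small
\begin{tabular}{r|c|r|l}
No.&$(d,\pi,\chi)$&$K_Y^4$&Example\\\hline
1&$(1,0,1)$&512&$(1,1)$\\
2&$(2,0,1)$&431&$(1,2)$\\
3&$(3,1,1)$&376&$(1,3)$\\
4&$(4,3,2)$&341&$(1,4)$\\
5&$(4,1,1)$&297&$(2,2)$\\
6&$(6,4,2)$&211&$(2,3)$\\
7&$(8,9,6)$&161&$(2,4)$\\
8&$(3,0,1)$&351&$\O(-3)^2\to\O(-2)^3$\\
9&$(5,2,1)$&244&$\O(-4)^2\to\O(-2)\oplus\O(-3)^2$\\
10&$(7,6,3)$&179&$\O(-5)^2\to\O(-2)\oplus\O(-4)^2$\\
11&$(4,0,1)$&272&$\O(-3)^3\to\Omega^1(-1)$\\
12&$(5,1,0)$&225&$\Omega^3\to\O(-3)^5$\\\hline
13&$(6,3,1)$&192&$\O(-4)^3\to\O(-3)^4$\\
14&$(7,4,1)$&141&$\O(-4)^4\to\Omega^1(-2)\oplus\O(-3)$\\
15&$(7,5,2)$&160&$\O(-4)\oplus\O(-5)\to\O(-3)^3$\\
16&$(8,5,0)$&97&the elliptic conic bundle of \cite{ADS}\\
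17&$(8,6,1)$&116&$\Omega^3(-1)\to\O(-3)\oplus\O(-4)^4$\\
18&$(8,6,2)$&110&$\O(-4)^2\oplus\O(-5)\to\Omega^1(-2)$\\
19&$(8,7,3)$&129&$\O(-5)^2\to\O(-3)^2\oplus\O(-4)$\\
20&$(9,8,2)$&86&$\Omega^3(-1)\oplus\O(-5)\to\O(-4)^6$\\
21&$(9,9,4)$&99&$\O(-5)^3\to\O(-3)\oplus\O(-4)^3$\\
22&$(9,10,6)$&112&$(3,3)$\\
23&$(10,11,5)$&70&$\O(-5)^4\to\O(-4)^5$\\
24&$(10,12,7)$&83&$\O(-5)\oplus\O(-6)\to\O(-3)\oplus\O(-4)^2$\\
25&$(11,14,8)$&55&$\O(-5)^2\oplus\O(-6)\to\O(-4)^4$\\
26&$(12,16,8)$&34&linked to a Veronese surface by two quartics\\
27&$(12,17,11)$&41&$\O(-6)^2\to\O(-4)^3$\\
28&$(12,19,16)$&61&$(3,4)$\\
29&$(13,21,17)$&35&$\O(-5)\oplus\O(-7)\to\O(-4)^3$\\
30&$(16,33,36)$&17&$(4,4)$
\end{tabular}
\end{table}

\begin{rem}
\begin{enumerate}
\item The surfaces in (ii) are not cut out by quartics. Thus the direct analogue of the criterion for space curves is false in $\P^4$, and it fails for a single type.
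\item In case (ii), the second extremal contraction of $Y$ is small. It contracts the conics on $V$, which are $9$-secant to $S$.
\item In all cases $-K_Y$ is globally generated; see \S\ref{ss-converse} for case (ii).
\item The thirty values of $K_Y^4$ are distinct, so different rows are not deformation equivalent.
\item The examples come from known constructions. What is new is that there are no other types, together with the criterion (i)--(ii).
\end{enumerate}
\end{rem}

\subsection{Key results for proving Theorem~\ref{main}}
Let $\s\colon Y\to\P^4$ be the blow-up, $E$ its exceptional divisor and $H$ the pull-back of a hyperplane. Put
\[
L:=4H-E,\qquad\text{so that}\qquad -K_Y=5H-E=H+L .
\]
Since $Y$ has Picard rank $2$, it is Fano whenever $L$ is nef.

We begin with the numerical part.

\begin{thm}\label{thm-num}
If $Y$ is Fano, then the type of $S$ appears in Table~\ref{tab1}.
\end{thm}

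Next, we determine when $Y$ is Fano although $L$ is not nef.

\begin{thm}\label{thm-ver}
The following conditions are equivalent.
\begin{enumerate}
\item $Y$ is Fano and $L$ is not nef.
\item $S$ satisfies \textup{(ii)} in Theorem~\ref{main}.
\end{enumerate}
Under these conditions $S$ has type $(12,16,8)$.
\end{thm}

In the remaining case, nefness already forces global generation.

\begin{thm}\label{thm-gg}
If $L$ is nef, then $|L|$ is base point free. Equivalently, $S$ is cut out by quartics.
\end{thm}

The last ingredient is existence. It comes with a description of the surfaces beyond the range of the low degree classification.

\begin{thm}\label{thm-ex}
Every row of Table~\ref{tab1} is realized by a smooth surface with Fano blow-up. For $d\ge11$, every smooth surface with Fano blow-up has the form given in the last column.
\end{thm}

A surface of type $(12,16,8)$ has $L^3H=-2$, so it cannot satisfy (i). Hence these four theorems together give Theorem~\ref{main}.

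\subsection{Outline of proof of our results}

\subsubsection{Outline for Theorem~\ref{thm-num}}
After a change of variables, the vanishing of Le~Barz's $5$-secant number becomes a divisibility condition on $d$ and $\pi$. Apart from two pairs $(d,\pi)$, it also determines $\chi$. Hodge index inequalities leave a short list, and the $6$-secant formula removes the last three candidates.

\subsubsection{Outline for Theorem~\ref{thm-ver}}
If $L$ is not nef, congruences for intersection numbers show that the second contraction of $Y$ is small. By Kawamata's theorem \cite{Kaw} it contracts a plane. The image of this plane in $\P^4$ has degree at least $4$ and lies on every quartic through $S$. The Cayley--Bacharach theorem then bounds the number of such quartics, and only one type satisfies the bound.

\subsubsection{Outline for Theorem~\ref{thm-gg}}
When $L$ is big, we restrict it to a $3$-fold and then to a K3 surface. There a base point produces an elliptic pencil \cite{SD}, whose members would have too small a degree. This way of excluding base points is used in \cite[\S4]{FHI} for nef bundles on Fano $3$-folds; see \cite{BL} for blow-ups of $\P^3$. When $L$ is not big, we identify the base of the fibration it defines.

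\subsection{Organization of this article}
Theorems~\ref{thm-num}, \ref{thm-ver}, \ref{thm-gg} and \ref{thm-ex} are proved in \S2, \S3, \S4 and \S5 respectively.

\begin{NaC}
The ground field is $\mathbb C$. A \emph{$k$-secant line} of $S$ is a line that is not contained in $S$ and meets it in a scheme of length at least $k$. We write $H_S$ for the hyperplane class of $S$ and set $\kappa:=K_SH_S=2\pi-2-d$. A general hyperplane section of $S$ is denoted by $C\subset\P^3$, and a general plane section by $\G\subset\P^2$. ACM stands for arithmetically Cohen--Macaulay. We use freely the identity $H^i(Y,kH-E)=H^i(\P^4,\I_S(k))$ and the basic theorems of Mori theory \cite{KM}.
\end{NaC}

\section{Numerical bounds: Proof of Theorem~\ref{thm-num}}

Throughout this section $Y$ is Fano. A line meeting $S$ in a scheme of length $k$ has anticanonical degree $5-k$ on $Y$. Hence $S$ has no $5$-secant line.

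\subsection{Intersection numbers and a first reduction}
The double point formula \cite[Appendix~A]{Ha} reads
\begin{equation}\label{dp}
2K_S^2=d^2-10d-5\kappa+12\chi .
\end{equation}
The normal bundle $\N_S$ has $c_1=5H_S+K_S$ and $c_2=d^2$. Therefore
\begin{equation}\label{int}
\begin{gathered}
H^4=1,\quad H^3E=0,\quad H^2E^2=-d,\quad HE^3=-5d-\kappa,\\
E^4=d^2-25d-10\kappa-K_S^2 .
\end{gathered}
\end{equation}
From these we obtain
\begin{equation}\label{xyv}
\begin{gathered}
x:=K_Y^2H^2=25-d,\qquad y:=(-K_Y)^3H=125-10d+\kappa,\\
v:=K_Y^4=600+\tfrac12d(d-165)+25\pi-6\chi ,
\end{gathered}
\end{equation}
and, using Riemann--Roch on $S$ for the last equality,
\begin{equation}\label{abc}
\begin{gathered}
L^2H^2=16-d,\qquad L^3H=62-8d+2\pi,\\
L^4=239+\tfrac12d(d-89)+17\pi-6\chi,\qquad \chi(L)=66-10d+4\pi-\chi .
\end{gathered}
\end{equation}

\begin{lem}\label{lem-low}
If $d\le5$ or $S$ lies on a quadric, then $S$ is cut out by quartics and its type is one of Nos.~1--12.
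\end{lem}

\begin{proof}
If $S$ lies in a hyperplane, a general line in that hyperplane is $d$-secant. Thus $d\le4$, which gives Nos.~1--4.

Suppose that $S$ is non-degenerate and lies on a quadric $Q$. By a classical result \cite{Roth,Aure}, $S$ is either a complete intersection $W$ of $Q$ with a hypersurface of degree $k\ge2$, or residual to a plane $\Pi$ in such a $W$. In the first case a general line on $Q$ is $k$-secant. In the second case $\I_S/\I_W\simeq\O_\Pi(-k)$, so a general line in $\Pi$ is $k$-secant. In both cases $k\le4$ and $\I_S(k)$ is globally generated. This gives Nos.~5--10.

The only smooth surfaces of degree at most $5$ lying on no quadric are the Veronese surface and the elliptic quintic scroll \cite{Ion}. Both are cut out by cubics \cite{DES}. They are Nos.~11 and 12.
\end{proof}

For the rest of this section we assume
\begin{equation}\tag{$*$}\label{star}
Y\text{ is Fano},\quad d\ge6,\quad\text{and}\quad H^0(\I_S(2))=0 .
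\end{equation}
Smooth scrolls in $\P^4$ have degree at most $5$ \cite{Lan,Aure}. So $S$ contains only finitely many lines, and $K_S+H_S$ is nef \cite{Som}. In particular,
\begin{equation}\label{adj}
(K_S+H_S)^2\ge0 .
\end{equation}

\subsection{Linear sections}
Let $h=(h_0,h_1,\dots)$ be the first difference of the Hilbert function of $\G$. Let $r$ be the largest degree of a minimal generator of the homogeneous ideal $I_\G$. Then $\sum h_i=d$ and $r\le1+\max\{i\mid h_i\ne0\}$. We use two classical facts.
\begin{enumerate}[(a)]
\item The points of $\G$ are in uniform position, and $h$ is of decreasing type \cite{Har,GP1}. The latter means that $h$ begins with $1,2,\dots,s$, may then remain equal to $s$, and afterwards decreases strictly until it reaches $0$.
\item If $\G$ lies on a curve of degree $s$ and $d>s^2+1$, then $C$ lies on a surface of degree $s$ \cite{Lau,GP2} and $S$ lies on a hypersurface of degree $s$ \cite{Roth}.
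\end{enumerate}
By (b), $\G$ lies on no conic. Set
\[
\pi(h):=\sum_{i\ge1}(i-1)h_i,\qquad \e:=\pi(h)-\pi .
\]

\begin{lem}\label{lem-sec}
The following assertions hold.
\begin{enumerate}
\item We have $\e\ge0$. If $\e=0$, then $C$ and $S$ are ACM.
\item $H^1(\I_C(k))=0$ for $k\ge r+\e-1$.
\item If $C$ lies on a cubic surface, then $d\le12$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the cokernel of the restriction map $I_C\to I_\G$. Its graded pieces are
\[
M_k=\ker\bigl(H^1(\I_C(k-1))\to H^1(\I_C(k))\bigr).
\]
The first difference of the Hilbert function of $C$ in degree $k$ is $h_0+\dots+h_k+\dim M_k$. Summing over $k$ gives $\dim M=\e$. If $\e=0$, all the displayed maps are injective, so $H^1_*(\I_C)=0$. This implies $H^1_*(\I_S)=H^2_*(\I_S)=0$ and proves (1).

The module $M$ is generated in degrees at most $r$, and it vanishes in at least one of the degrees $r,\dots,r+\e$. Hence $M_k=0$ for all $k\ge r+\e$, and (2) follows from Serre vanishing.

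For (3), note that the cubic surface is irreducible. It has a plane section consisting of three lines, counted with multiplicity, because this is a closed condition satisfied by all smooth cubics. So its equation can be written as $l_0q=l_1l_2l_3$ with linear forms $l_i$. At every point of $C$ we then have
\[
\operatorname{ord}l_0\le\sum_{i=1}^3\min\{\operatorname{ord}l_0,\operatorname{ord}l_i\}.
\]
Summing over $C$, we see that $d$ is at most the sum of the lengths of the three schemes $C\cap\{l_0=l_i=0\}$. Each length is at most $4$.
\end{proof}

By (a), (b) and Lemma~\ref{lem-sec}~(3), the possible $h$ in the degrees we shall need are the following. The value of $\pi(h)$ is written after the colon.
\begin{equation}\label{hvec}
\begin{array}{c|l}
d&h:\pi(h)\\\hline
6&(1,2,3):3\\
7&(1,2,3,1):5\\
8&(1,2,3,2):7\\
9&(1,2,3,3):9,\quad(1,2,3,2,1):10\\
10&(1,2,3,4):11,\quad(1,2,3,3,1):12\\
11&(1,2,3,4,1):14,\quad(1,2,3,3,2):15\\
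12&(1,2,3,4,2):17,\quad(1,2,3,3,3):18,\quad(1,2,3,3,2,1):19\\
13&(1,2,3,4,3):20,\quad(1,2,3,4,2,1):21\\
16&(1,2,3,4,5,1):30,\quad(1,2,3,4,4,2):31,\quad(1,2,3,4,3,2,1):33
\end{array}
\end{equation}

\subsection{Le Barz's formulas}
Put
\[
\delta=\tbinom{d-1}{2}-\pi,\quad
t=\tbinom{d-1}{3}-\pi(d-3)+2\chi-2,\quad
\eta=\tfrac12\bigl(\delta(\delta-d+2)-3t\bigr),
\]
and define
\begin{align*}
N_5={}&\tfrac1{24}d(d-3)(d-4)(d^2-15d+2)-\tbinom{\delta}{2}(d-4)\\
&-\tfrac16\delta(d-2)(d-4)(d-21)+\eta(d-8)+\delta t-3t(d-3),\\[3pt]
N_6={}&-\tfrac1{144}d(d-4)(d-5)(d^3+30d^2-577d+786)\\
&+\delta\Bigl(2\tbinom d4+2\tbinom d3-45\tbinom d2+148d-317\Bigr)
-\tfrac12\tbinom{\delta}{2}(d^2-27d+120)\\
&-2\tbinom{\delta}{3}+\eta(\delta-8d+56)+t(9d-3\delta-28)+\tbinom t2 .
\end{align*}
These are the virtual number of $5$-secant lines meeting a general plane and the virtual number of $6$-secant lines. We need only the following special case of Le~Barz's theorem.

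\begin{thm}[\cite{LB1,LB2}; see also \cite{DES,PR}]\label{thm-LB}
Suppose that a smooth surface $S\subset\P^4$ contains finitely many lines and has no $5$-secant line. Then $N_5=0$ and $N_6=\sum_\ell\binom{7+\ell^2}{6}$, where $\ell$ runs over the lines on $S$.
\end{thm}

In our situation $\ell^2\le-1$, since $\ell$ does not move. Moreover $\N_S^\vee(5)$ is ample, because its tautological class is $-K_Y|_E$. As $\deg\N_S|_\ell=3-\ell^2$, we get $\ell^2\ge-5$. Therefore
\begin{equation}\label{N6}
N_6\text{ is the number of lines }\ell\subset S\text{ with }\ell^2=-1 .
\end{equation}

The number $N_5$ simplifies in the variables
\[
m:=d-6,\qquad u:=m^2+8-2\pi .
\]
Note that $u\equiv m\pmod2$. Substituting $\pi=\frac12(m^2+8-u)$ and expanding, we find
\begin{equation}\label{N5}
0=4N_5=u\bigl(4\chi-6+(m+1)u-m(m-1)(m-2)\bigr)+20\tbinom m5 .
\end{equation}
In the same variables,
\begin{equation}\label{mu}
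2(K_S+H_S)^2=5m-12+u+12\chi,\quad x=19-m,\quad y=m^2-11m+65-u .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-num}}
By Lemma~\ref{lem-low} we may assume \eqref{star}. The proof has three steps.

\subsubsection{Step 1.}
Suppose that $6\le d\le10$, so that $\binom m5=0$.

If $u\ne0$, then \eqref{N5} gives $4\chi=6+m(m-1)(m-2)-(m+1)u$. For $m=0,1,2,3,4$, the inequality \eqref{adj} then gives $u\le3,2,2,3,7$ respectively. Lemma~\ref{lem-sec}~(1) and \eqref{hvec} give $u\ge2,-1,-2,-3,0$ respectively. The solutions with $u\equiv m\pmod 2$ and $\chi\in\mathbb Z$ are
\begin{gather*}
(6,3,1),\ (7,4,1),\ (7,5,2),\ (8,5,0),\ (8,7,3),\\
(9,7,0),\ (9,8,2),\ (9,9,4),\ (9,10,6),\ (10,9,0),\ (10,11,5).
\end{gather*}

If $u=0$, then $(d,\pi)$ is $(8,6)$ or $(10,12)$. In the first case $\kappa=2$ and $K_S^2=6\chi-13$. The Hodge index theorem gives $\chi\le2$, and \eqref{adj} gives $\chi\ge1$. In the second case $h=(1,2,3,3,1)$ and $\e=0$. So $S$ is ACM, and $\chi=1+\sum_{i\ge3}\binom{i-1}{2}h_i=7$.

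\subsubsection{Step 2.}
Suppose that $d\ge11$. Then \eqref{N5} shows that $u$ is a non-zero divisor of $20\binom m5$ and that
\[
4\chi=6+m(m-1)(m-2)-(m+1)u-\frac{20}{u}\binom m5 .
\]
Since $-K_Y$ is ample and $H$ is nef and big, the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give
\begin{equation}\label{KT}
x>0,\qquad 0<5y\le x^2,\qquad xv\le y^2 .
\end{equation}
In particular $x\ge3$, that is, $m\le16$. The middle inequality confines $u$ to an interval. For $m=5,6$ we shorten that interval using \eqref{hvec}. The table below lists all divisors $u\equiv m\pmod 2$ of $20\binom m5$ in these intervals.
\[
\begin{array}{c|c|c|l}
m&20\binom m5&\text{range of }u&(u,4\chi)\\\hline
5&20&[3,34]&(5,32)\\
6&120&[6,34]&(6,64),\ (8,55),\ (10,44),\ (12,32),\\
&&&(20,-20),\ (24,-47),\ (30,-88)\\
7&420&[9,36]&(15,68),\ (21,28),\ (35,-76)\\
8&1120&[17,40]&(20,106),\ (28,50),\ (32,19),\ (40,-46)\\
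9&2520&[27,46]&(35,88),\ (45,4)\\
10&5040&[39,54]&(40,160),\ (42,144),\ (48,93)\\
11&9240&[53,64]&(55,168)\\
12&15840&[68,76]&(72,170)\\
13&25740&[84,90]&\text{none}\\
14&40040&[102,106]&(104,245)\\
15&60060&[122,124]&\text{none}\\
16&87360&\{144\}&\text{none}
\end{array}
\]
We discard the entries with $\chi\notin\mathbb Z$. The remaining entries with $\chi<0$ violate \eqref{adj}, by \eqref{mu}. The three entries with $m=9,11$ have $(x,y,v)=(10,12,18)$, $(10,2,19)$ and $(8,10,15)$, so they violate $xv\le y^2$. The entry $(m,u)=(10,40)$ has $(d,\pi)=(16,34)$, which \eqref{hvec} excludes. What is left is
\begin{gather*}
(11,14,8),\ (12,16,8),\ (12,17,11),\ (12,19,16),\\
(13,18,7),\ (13,21,17),\ (16,33,36).
\end{gather*}

\subsubsection{Step 3.}
The types found in Steps 1 and 2 are Nos.~13--30 together with three more. So the next claim finishes the proof of Theorem~\ref{thm-num}.

\begin{claim}
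The types $(9,7,0)$, $(10,9,0)$ and $(13,18,7)$ do not occur.
\end{claim}

\begin{proof}
In each case $(K_S+H_S)^2>0$. The $(-1)$-lines are orthogonal to $K_S+H_S$, so they are pairwise disjoint by the Hodge index theorem. By \eqref{N6} there are $N_6$ of them. Contract them all to get a smooth surface $S_0$, with canonical class $K_0$. The push-forward $H_0$ of $H_S$ is nef, and
\[
K_0^2=K_S^2+N_6,\qquad K_0H_0=\kappa-N_6,\qquad H_0^2=d+N_6 .
\]
The values are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
(d,\pi,\chi)&(\delta,t,\eta)&N_6&K_S^2&K_0^2&K_0H_0&H_0^2\\\hline
(9,7,0)&(21,12,129)&16&-12&4&-13&25\\
(10,9,0)&(27,19,228)&15&-15&0&-9&25\\
(13,18,7)&(48,52,810)&6&9&15&15&19
\end{array}
\]
The last row contradicts the Hodge index inequality $K_0^2H_0^2\le(K_0H_0)^2$.

In the first two rows $K_0H_0<0$ and $\chi=0$, so $S_0$ is birationally ruled over an elliptic curve. Hence $K_0^2\le0$, which excludes the first row. In the second row $K_0^2=0$, so $S_0$ is a $\P^1$-bundle over an elliptic curve. On such a surface every divisor $D$ satisfies $D^2=(Df)(-K_0D)$, where $f$ is a fiber. This is impossible for $H_0$, since $9$ does not divide $25$.
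\end{proof}

For later use, Table~\ref{tab2} records the values of \eqref{abc}.

\begin{table}[htbp]
\caption{Invariants of $L$ under \eqref{star}}\label{tab2}
\small
\begin{tabular}{r|r|r|r|r||r|r|r|r|r}
No.&$d$&$L^3H$&$L^4$&$\chi(L)$&No.&$d$&$L^3H$&$L^4$&$\chi(L)$\\\hline
13&6&20&35&17&22&9&10&13&10\\
14&7&14&14&11&23&10&4&1&5\\
15&7&16&25&14&24&10&6&6&7\\
16&8&8&0&6&25&11&2&0&4\\
17&8&10&11&9&26&12&$-2$&1&2\\
18&8&10&5&8&27&12&0&0&3\\
19&8&12&16&11&28&12&4&4&6\\
20&9&6&3&6&29&13&0&0&3\\
21&9&8&8&8&30&16&0&0&2
\end{tabular}
\end{table}

\section{Characterization of the case where $L$ is not nef: Proof of Theorem~\ref{thm-ver}}

\subsection{Quartics containing the surface}

\begin{lem}\label{lem-h0}
Assume \eqref{star}. If $S$ lies on no cubic, then $h^0(L)\ge\chi(L)$. In any case $h^0(L)\ge2$.
\end{lem}

\begin{proof}
If $S$ lies on a cubic, then $h^0(L)\ge5$. Since $\chi(L)\ge2$ in Table~\ref{tab2}, it remains to prove the first assertion.

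We first show that $H^1(\I_C(5))=0$. By Lemma~\ref{lem-sec} it is enough to check that $\e=0$ or $r+\e\le6$. We compare Table~\ref{tab1} with \eqref{hvec}.
\begin{itemize}
\item Let $d\ge11$. Then $\G$ lies on no cubic. So $\e=0$, except for No.~26, where $\e=1$ and $r\le5$.
\item Let $d\le10$ and $h_4=0$. Then $r\le4$ and $\e\le2$.
\item Let $h=(1,2,3,3,1)$. Then $r\le5$ and $\e\le1$.
\item Let $h=(1,2,3,2,1)$. Then $\e\le2$, and $\G$ lies on two independent cubics. A common component would put eight points of $\G$ on a conic or five on a line, against uniform position. So $\G$ is their complete intersection and $r=3$.
\end{itemize}

By Kodaira vanishing, $H^2(\I_S(5))=H^2(Y,-K_Y)=0$. The exact sequence
\[
H^1(\I_C(5))\to H^2(\I_S(4))\to H^2(\I_S(5))
\]
now gives $H^2(\I_S(4))=0$. As $H^4(\I_S(4))=0$, we conclude that $h^0(L)\ge\chi(L)$.
\end{proof}

\subsection{Proof of (1) $\Rightarrow$ (2)}
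Suppose that $Y$ is Fano and $L$ is not nef. By Lemma~\ref{lem-low}, condition \eqref{star} holds.

Let $R$ be the extremal ray of $Y$ that is not contracted by $\s$, and let $\varphi$ be its contraction. Then $H\cdot R>0$ and $L\cdot R<0$. Let $H'=pH-qE$ be the nef class with $H'\cdot R=0$, where $p$ and $q$ are coprime positive integers. Since $4<p/q<5$, we have $q\ge2$.

\subsubsection{Step 1.}
\begin{claim}
The contraction $\varphi$ is small.
\end{claim}

\begin{proof}
We have $H'^4\equiv p^4\not\equiv0\pmod q$. Hence $H'$ is big and $\varphi$ is birational.

Suppose that $\varphi$ contracts a prime divisor $D\sim\alpha H-\beta E$. Since $D\cdot R<0<E\cdot R$, the divisor $D$ is the strict transform of a hypersurface of degree $\alpha$ containing $S$. It is covered by curves on which $L$ is negative, so $\s(D)$ is a component of every quartic through $S$. By Lemma~\ref{lem-h0} we get $\alpha\le3$, and then $\alpha=3$ by \eqref{star}. Now \eqref{int} gives
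\[
0=H'^3D\equiv3p^3-3dp^2q\beta\pmod{q^2}.
\]
Thus $q$ divides $3$, so $q=3$. The congruence becomes $3p^3\equiv0\pmod9$, which contradicts $\gcd(p,q)=1$.
\end{proof}

By \cite[Theorem~1.1]{Kaw}, the exceptional locus of a small $K$-negative extremal contraction of a smooth projective $4$-fold is a disjoint union of planes with normal bundle $\O(-1)^{\oplus2}$. Fix one such plane $P\subset Y$. Then $-K_Y|_P=\O(1)$. Writing $H|_P=\O(e)$, we have
\[
L|_P=\O(1-e),\qquad E|_P=\O(5e-1),\qquad e\ge2 .
\]
If $P$ were contained in $E$, there would be a surjection $\O(-1)^{\oplus2}\to\O(5e-1)$ of normal bundles. This is impossible, because two plane curves always meet. Therefore $V:=\s(P)$ is a surface of degree $e^2$ different from $S$, and $P\to V$ is finite and birational. Every quartic containing $S$ contains $V$.

\subsubsection{Step 2.}
\begin{claim}\label{cl-cubic}
Neither $C$ nor $S$ lies on a cubic.
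\end{claim}

\begin{proof}
It suffices to treat $C$. Let $X\in|H|$ be general, so that $X=\Bl_C\P^3$. The curve $Z=P\cap X$ is smooth and irreducible, and $\N_{Z/X}^\vee=\O_P(1)|_Z^{\oplus2}$.

A cubic surface containing $C$ defines a section of $(3H-E)|_X$. Let $\mu$ be its order of vanishing along $Z$. Its leading term is a non-zero section of
\[
\Sym^\mu\N_{Z/X}^\vee\otimes\O(3H-E)|_Z=\O_P(\mu+1-2e)|_Z^{\oplus(\mu+1)} .
\]
Hence $\mu\ge2e-1\ge3$, and the cubic has triple points along $\s(Z)$. The triple points of a cubic form a linear subspace, and $\s(Z)$ is an irreducible curve of degree $e^2>1$. So the cubic is a triple plane. This is absurd, since $C$ is non-degenerate.
\end{proof}

\subsubsection{Step 3.}
\begin{claim}\label{cl-type}
The surface $S$ has type $(12,16,8)$, and $e=2$.
\end{claim}

\begin{proof}
Choose linearly independent quartics $Q_1,Q_2$ containing $S$. They are irreducible by Claim~\ref{cl-cubic}, so $W=Q_1\cap Q_2$ is a surface of degree $16$. It contains $S\cup V$, and therefore $d+e^2\le16$.

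Let $\Pi$ be a general plane. Put $Z_0=(S\cup V)\cap\Pi$, and let $Z_1$ be its residual scheme in $W\cap\Pi$. The length of $Z_1$ is $16-d-e^2\le12-d$. By Claim~\ref{cl-cubic}, restriction embeds $H^0(\I_S(4))$ into $H^0(\Pi,\I_{Z_0}(4))$. The Cayley--Bacharach theorem \cite[Theorem~CB7]{EGH} gives
\[
h^0(\Pi,\I_{Z_0}(4))=2+h^1(\Pi,\I_{Z_1}(1)).
\]
A finite scheme of length $n$ imposes at least $\min\{n,2\}$ conditions on linear forms. Together with Lemma~\ref{lem-h0}, this yields
\[
d\le12\qquad\text{and}\qquad\chi(L)\le h^0(L)\le\max\{2,12-d\}.
\]
In Table~\ref{tab2} only No.~26 satisfies both inequalities. Finally $12+e^2\le16$ gives $e=2$.
\end{proof}

\subsubsection{Step 4.}
By Claim~\ref{cl-type} we have $\deg S+\deg V=\deg W$. Since $W$ is Cohen--Macaulay, $W=S\cup V$ as schemes.

By liaison theory \cite{PS}, the surface $V$ is locally Cohen--Macaulay, and its general hyperplane section has arithmetic genus
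\[
16-\tfrac12(4+4-4)(12-4)=0 .
\]
This section is integral, hence smooth. So $V$ is regular in codimension one, and therefore normal. The finite birational morphism $P\to V$ is then an isomorphism. Thus $V$ is $\P^2$ embedded by conics, which proves (2). \qed

\subsection{Proof of (2) $\Rightarrow$ (1)}\label{ss-converse}
Let $W=Q_1\cap Q_2=S\cup V$. Since $\omega_W=\O_W(3)$, liaison gives an exact sequence
\begin{equation}\label{link}
0\to\I_W\to\I_S\to\omega_V(-3)\to0 .
\end{equation}
On $V\simeq\P^2$, the line bundle $\omega_V(-3)$ has degree $-9$.

As $Y=\Proj\Sym\I_S$, the base locus of the pencil $\langle Q_1,Q_2\rangle\subset|L|$ is
\[
P:=\Proj\Sym(\I_S/\I_W)\simeq V .
\]
On $P\simeq\P^2$ we have $H|_P=\O(2)$ and $E|_P=\O(9)$. Hence $L|_P=\O(-1)$, and $L$ is not nef.

The class $H+2L$ is trivial on $P$ and non-negative on every curve not contained in $P$. So it is nef. Then $-2K_Y=H+(H+2L)$ is a sum of two non-proportional nef classes, and it is ample. This proves (1).

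We note also that $\omega_V(2)=\O_{\P^2}(1)$ and $H^1(\I_W(5))=0$. Thus \eqref{link} shows that $\I_S(5)$ is globally generated. \qed

\section{Global generation of $L$: Proof of Theorem~\ref{thm-gg}}

Suppose that $L$ is nef, so that $Y$ is Fano. By Lemma~\ref{lem-low} we may assume \eqref{star}. Then the type of $S$ appears in Table~\ref{tab2}. It is not No.~26, because $L^3H\ge0$. Kodaira vanishing gives $h^0(L)=\chi(L)$.

\subsection{The case where $L$ is big}
Suppose that $z\in Y$ is a base point of $|L|$. A general hyperplane through $\s(z)$ is transversal to $S$. Its preimage $X$ is therefore a smooth $3$-fold containing $z$. The divisor $-K_X=L|_X$ is nef, and it is big because $L^3H>0$.

Since $L-H=K_Y+2L$, Kawamata--Viehweg vanishing gives $H^1(Y,L-H)=0$. So every section of $-K_X$ lifts to $Y$, and $z$ is a base point of $|-K_X|$.

On a smooth weak Fano $3$-fold, a general anticanonical divisor is a smooth K3 surface. This is due to Minagawa; see \cite[Theorem~4.1]{FHI}. Let $\Sigma\in|-K_X|$ be such a surface. As $H^1(\O_X)=0$, the nef and big divisor $L|_\Sigma$ also has a base point. By Saint-Donat's description of such divisors \cite[\S2.7]{SD},
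\[
L|_\Sigma\sim gF+\Theta,\qquad 2g-2=(L|_\Sigma)^2=L^3H,
\]
where $|F|$ is a pencil of elliptic curves and $\Theta$ is a smooth rational curve.

A general $F$ is not contained in $E$. Hence $\s(F)$ is a curve of geometric genus one, and $H\cdot F\ge3$. It follows that
\[
16-d=L^2H^2=H\cdot(gF+\Theta)\ge3g=\tfrac32L^3H+3 .
\]
No row of Table~\ref{tab2} with $L^3H>0$ satisfies this inequality. Therefore $|L|$ is base point free.

\subsection{The case where $L$ is not big}
Now $L^4=0$, so the type is one of Nos.~16, 25, 27, 29 and 30. The second extremal contraction $\varphi\colon Y\to B$ is of fiber type, and $L=\varphi^*A$ for an ample Cartier divisor $A$ on $B$. We must show that $|A|$ is base point free.

Let $F$ be a general fiber of $\varphi$. Then $-K_F=H|_F$, and $\s$ maps $F$ birationally onto its image. For $n=\dim B$ we have
\begin{equation}\label{fib}
L^nH^{4-n}=A^n\cdot(-K_F)^{4-n}>0,\qquad L^{n+1}H^{3-n}=0 .
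\end{equation}
Thus $n=1$ for No.~30, $n=2$ for Nos.~27 and 29, and $n=3$ for Nos.~16 and 25. We use Fujita's theorem on $\Delta$-genus zero \cite{Fuj}: if $h^0(A)\ge n+A^n$, then $A$ is very ample.

\begin{itemize}
\item In No.~30 we have $B=\P^1$, and there is nothing to prove.
\item In Nos.~27 and 29, the fiber $F$ is a del Pezzo surface on which $|-K_F|$ defines a birational map. So $K_F^2\ge3$. Since $L^2H^2\le4$, equation \eqref{fib} gives $A^2=1$. As $h^0(A)=3$, Fujita's theorem applies.
\item In No.~25 we have $-K_F$ of degree $2$ and $L^3H=2$. So $A^3=1$, and $h^0(A)=4$. Fujita's theorem applies again.
\end{itemize}

It remains to treat No.~16. Here $A^3=4$ and $\chi(A)=6$. The variety $B$ has rational singularities \cite[Corollary~7.4]{Kol}, and $\chi(B,kA)=\chi(Y,kL)$ for all $k$. By Serre duality,
\[
\chi(B,-A)=\chi(Y,K_Y+L)=\chi(Y,-H)=0 .
\]
Together with $\chi(\O_B)=1$, these values determine the Hilbert polynomial:
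\[
\chi(B,kA)=\tfrac23k^3+2k^2+\tfrac73k+1 .
\]
The coefficient of $k^2$ equals $-\frac14K_BA^2$. Hence $(K_B+2A)A^2=0$. On the other hand, Kodaira vanishing and Serre duality on $B$ give
\[
h^0(K_B+2A)=-\chi(B,-2A)=1 .
\]
Therefore $K_B+2A\sim0$, and $B$ is a del Pezzo $3$-fold with Gorenstein canonical singularities. On such a $3$-fold, $|A|$ is base point free as soon as $A^3\ge2$ \cite{Shin,Fuj}. This finishes the proof of Theorem~\ref{thm-gg}. \qed

\section{Existence: Proof of Theorem~\ref{thm-ex}}

\subsection{Construction of the examples}
Smooth complete intersections of the listed degrees exist, and they are cut out by quartics.

For each arrow $\A\to\B$ in Table~\ref{tab1}, we have $\operatorname{rk}\B=\operatorname{rk}\A+1$ and $c_1(\A)=c_1(\B)$. The bundle $\Omega^1(2)\simeq(\Omega^3(3))^\vee$ is globally generated. Hence so are $\A^\vee\otimes\B$ and $\B(4)$.

By Bertini's theorem for degeneracy loci, a general map $\A\to\B$ drops rank along a smooth surface $S$; the next degeneracy locus has expected codimension $6$ and is empty. The cokernel of the map is $\I_S$. So $\I_S(4)$ is globally generated and $Y$ is Fano. The type of $S$ is read off from
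\[
\chi(\I_S(k))=\chi(\B(k))-\chi(\A(k)).
\]
These resolutions are standard; see \cite{DES}.

For No.~16, Abo, Decker and Sasakura \cite{ADS} constructed a smooth elliptic conic bundle of degree $8$ and sectional genus $5$ that is cut out by six quartics.

For No.~26, let $V\subset\P^4$ be a smooth Veronese surface. Since $\I_V(4)$ is globally generated, the residual surface to $V$ in two general quartics through $V$ is smooth \cite[Proposition~4.1]{PS}. It is connected, because any two surfaces in $\P^4$ meet. By Theorem~\ref{thm-ver}, its blow-up is Fano and its type is $(12,16,8)$.

\subsection{Surfaces of degree at least $11$}
Let $Y$ be Fano and $d\ge11$. In No.~26 we have $L^3H<0$, so Theorem~\ref{thm-ver} gives the description. In the other rows $S$ is cut out by quartics, by Theorems~\ref{thm-ver} and \ref{thm-gg}.

In No.~28, the list \eqref{hvec} shows that $\G$ lies on a cubic. Hence so does $S$, and this cubic is irreducible. Some quartic through $S$ is not a multiple of it. Since $d=12$, the surface $S$ is their complete intersection.

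In Nos.~25, 27, 29 and 30 the divisor $L$ is not big, so $S$ lies on no cubic. Then $\G$ lies on no cubic, and \eqref{hvec} gives $\e=0$. Thus $S$ is ACM. Consider
\[
0\to\mathcal K\to H^0(\I_S(4))\otimes\O(-4)\to\I_S\to0 .
\]
The kernel $\mathcal K$ is a vector bundle of rank $\chi(L)-1\le3$, and $H^2_*(\mathcal K)=H^3_*(\mathcal K)=0$.

By a theorem of Evans and Griffith \cite{EG}, a vector bundle of rank $k<n$ on $\P^n$ splits if $H^i_*$ vanishes for $1\le i\le k-1$. Applying this to $\mathcal K^\vee$, we see that $\mathcal K$ is a sum of line bundles. Their degrees are determined by $h$, and they are those in Table~\ref{tab1}. This proves Theorem~\ref{thm-ex}. \qed

\begin{thebibliography}{99}
\bibitem{ADS} H.~Abo, W.~Decker and N.~Sasakura, \emph{An elliptic conic bundle in $\P^4$ arising from a stable rank-3 vector bundle}, Math. Z. 229 (1998).
\bibitem{Aure} A.~Aure, \emph{On surfaces in projective 4-space}, Thesis, University of Oslo, 1987.
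\bibitem{AR} A.~Aure and K.~Ranestad, \emph{The smooth surfaces of degree 9 in $\P^4$}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.
\bibitem{BL} J.~Blanc and S.~Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. London Math. Soc. 105 (2012).
\bibitem{Cas} C.~Casagrande, \emph{Fano 4-folds with $b_2>12$ are products of surfaces}, Invent. Math. 236 (2024).
\bibitem{DES} W.~Decker, L.~Ein and F.-O.~Schreyer, \emph{Construction of surfaces in $\P^4$}, J. Algebraic Geom. 2 (1993).
\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996).
\bibitem{EG} E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. 114 (1981).
\bibitem{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.
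\bibitem{FHI} T.~Fukuoka, W.~Hara and D.~Ishikawa, \emph{Classification of rank two weak Fano bundles on del Pezzo threefolds of degree four}, arXiv preprint, 2020.
\bibitem{GP1} L.~Gruson and C.~Peskine, \emph{Genre des courbes de l'espace projectif}, in: Lecture Notes in Math. 687, 1978.
\bibitem{GP2} L.~Gruson and C.~Peskine, \emph{Section plane d'une courbe gauche: postulation}, in: Progr. Math. 24, 1982.
\bibitem{Har} J.~Harris, \emph{The genus of space curves}, Math. Ann. 249 (1980).
\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, 1977.
\bibitem{Ion} P.~Ionescu, \emph{Embedded projective varieties of small invariants}, in: Lecture Notes in Math. 1056, 1984.
\bibitem{Kaw} Y.~Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. 284 (1989).
\bibitem{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).
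\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem{Lan} A.~Lanteri, \emph{On the existence of scrolls in $\P^4$}, Atti Accad. Naz. Lincei Rend. 69 (1980).
\bibitem{Lau} O.~A.~Laudal, \emph{A generalized trisecant lemma}, in: Lecture Notes in Math. 687, 1978.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{LB1} P.~Le~Barz, \emph{Formules pour les multis\'ecantes des surfaces}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem{LB2} P.~Le~Barz, \emph{Quelques formules multis\'ecantes pour les surfaces}, in: Lecture Notes in Math. 1436, 1990.
\bibitem{MM} S.~Mori and S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981/82); erratum, 110 (2003).
\bibitem{Ok} C.~Okonek, \emph{Fl\"achen vom Grad 8 im $\P^4$}, Math. Z. 191 (1986).
\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974).
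\bibitem{PR} S.~Popescu and K.~Ranestad, \emph{Surfaces of degree 10 in the projective fourspace via linear systems and linkage}, J. Algebraic Geom. 5 (1996).
\bibitem{Roth} L.~Roth, \emph{On the projective classification of surfaces}, Proc. London Math. Soc. 42 (1937).
\bibitem{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem{Shin} K.-H.~Shin, \emph{3-dimensional Fano varieties with canonical singularities}, Tokyo J. Math. 12 (1989).
\bibitem{Som} A.~J.~Sommese, \emph{Hyperplane sections of projective surfaces I: the adjunction mapping}, Duke Math. J. 46 (1979).
\bibitem{Sar} \emph{Sarkisov links coming from blowups of $\P^4$ along smooth surfaces of low degree}, preprint, arXiv:2612.08447, 2026.
\end{thebibliography}

\end{document}
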